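\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\def\fa{{\mathcal{F}}}
\def\re{{\mathbb{R}}}
\def\ov{\overline}
\def\ve{{\varepsilon}}
\def\sing{\operatorname{sing}}

\title{A short proof of the center--saddle theorem\\ for Morse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and main results}

A Morse function with very few critical points leaves little freedom to the
manifold that carries it. A foliation with Morse singularities resembles a
function only locally, since its leaves may have holonomy and need not be
closed. Some of the rigidity survives nonetheless, as Reeb discovered:

\begin{Theorem}[\cite{R}]
\label{Theorem:reeb}
Suppose that a transversely oriented codimension one foliation of a closed,
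connected, oriented manifold of dimension $m\ge 2$ has at least one
singularity, and that every singularity is a center. Then there are two
centers and the manifold is homeomorphic to $S^m$.
\end{Theorem}

For functions, the case of one additional critical point was settled by Eells
and Kuiper:

\begin{Theorem}[\cite{EK}]
\label{Theorem:eellskuiper}
If a closed connected $m$-manifold carries a smooth Morse function with three
critical points, then $m$ is $2$, $4$, $8$ or $16$, and the manifold has the
integral cohomology of the real, complex, quaternionic or Cayley projective
plane, respectively.
\end{Theorem}

A closed connected manifold with such a function is called an
{\it Eells--Kuiper manifold}. Camacho and Sc\'ardua \cite{CS2} brought the two
results together in a theorem on foliations with more centers than saddles,
extending the work of Wagneur \cite{Wa} and their own in dimension three
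\cite{CS1}. This note gives a simpler proof of their theorem.

We recall the setting. Throughout, $M$ is a compact connected smooth manifold
without boundary, of dimension $m\ge2$, orientable or not. Let $\fa$ be a
codimension one $C^2$ foliation of the complement of a finite set
$\sing\fa\subset M$. A point $q\in\sing\fa$ is of {\it Morse type} if near $q$
there is a $C^2$ function $f_q$, constant on plaques, which has $q$ as a
non-degenerate critical point. We normalize $f_q(q)=0$. The point $q$ is a
{\it center} if it is a local extremum of $f_q$, and a {\it saddle} if not. At
a saddle the punctured cone $f_q^{-1}(0)\setminus\{q\}$ has one or two
components, the {\it local separatrices}, and the leaves containing them are
the {\it separatrices} of $q$.

\begin{Definition}
We call $\fa$ a {\it Morse foliation} if its singularities are of Morse type,
some continuous vector field $X$ is transverse to $\fa$ on
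$M\setminus\sing\fa$, and no leaf is a separatrix of two different saddles.
\end{Definition}

\noindent A leaf is allowed to contain both local separatrices of one saddle.

\begin{Theorem}[\cite{CS2}]
\label{Theorem:main}
Let $\fa$ be a Morse foliation of $M$ with $k$ centers and $\ell$ saddles, and
assume $k>\ell$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $k=\ell+2$, and $M$ is homeomorphic to $S^m$;
\item[\rm(ii)] $k=\ell+1$, and $M$ is an Eells--Kuiper manifold.
\end{itemize}
\end{Theorem}

The proofs in \cite{CS2} and in Rosati's paper \cite{Ro} go by induction on
$\ell$. They classify the ways in which the basins of two centers can meet,
modify the foliation so as to remove a center and a saddle, and treat
$k=2$, $\ell=1$ by a separate argument. We leave the foliation untouched and
show directly that it comes from a function.

\begin{Theorem}
\label{Theorem:integral}
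If $m\ge3$ and $k>\ell$, then there is a $C^2$ Morse function
$F\colon M\to\re$ which is constant on the leaves of $\fa$ and has critical
set $\sing\fa$. Its local extrema are the centers of $\fa$.
\end{Theorem}

Both cases of Theorem~\ref{Theorem:main} then follow from elementary Morse
theory. To prove Theorem~\ref{Theorem:integral} we form a graph whose vertices
are the singular points and whose edges are the one-parameter families of
compact simply connected leaves. Centers have degree $1$ and saddles have
degree at most $3$. Counting edges shows that a component with more centers
than saddles is a tree, and that this tree accounts for all of $M$.

The graph is a variant of the Reeb graph. The closest precedent for its use
here is the foliation graph of a closed Morse $1$-form, which Gelbukh \cite{Ge}
showed to be a tree when centers outnumber conic singularities. Such forms have
no holonomy; we control holonomy by keeping only the simply connected leaves.
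Lemma~\ref{Lemma:ends} adapts the classical study of limits of compact leaves
by Reeb and Haefliger (see \cite{Go}). The idea of applying Reeb stability to a
singular leaf, as we do in Lemma~\ref{Lemma:block}, appears in
\cite{CS2,Ro,SS}. The bound $k\le\ell+2$ and case (i) go back to \cite{Wa},
which we know only through later accounts. No result of the papers cited in
this paragraph is used below, apart from textbook material in \cite{Go}.

\section{Preliminaries}

In this section $m\ge3$ and $\fa$ is a Morse foliation with
$\sing\fa\neq\emptyset$. Besides basic Morse theory \cite{M1}, we shall quote
three standard facts.
\begin{itemize}
\item[(A)] A compact simply connected leaf $L$ has arbitrarily small saturated
neighborhoods on which $\fa$ is the product foliation of $L\times(-1,1)$
(Reeb's local stability theorem \cite{Go}).
\item[(B)] A compact locally contractible subset of $M$ is a retract of some
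neighborhood \cite[Theorem A.7]{Ha}.
\item[(C)] If $M$ carries a Morse function with $k$ local extrema and $\ell$
other critical points, then it carries a smooth one with $\ell-k+4$ critical
points in all \cite[Theorem 8.1]{M2}. Indeed, the union of the $0$- and
$1$-handles is connected, so every $0$-handle but one cancels against a
$1$-handle. The same applies upside down, so $k-2$ pairs disappear.
\end{itemize}
Morse theory applies to $C^2$ functions, since a $C^2$-close smooth function
has the same number of critical points of each index, and isotopic regular
levels.

\medskip\noindent{\bf Sectors.}
Every $z\in M$ is the origin of a coordinate ball $U$ on which $\fa$ is defined
by a $C^2$ function
\[
f_z=y_m \quad (z \text{ regular}),\qquad
f_z=-y_1^2-\dots-y_r^2+y_{r+1}^2+\dots+y_m^2 \quad (z \text{ singular}).
\]
We only need the coordinates to be continuous; see \cite{Ku} for the Morse
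Lemma in class $C^2$. Since $U\setminus\{z\}$ is connected, we can choose the
sign so that $Xf_z>0$ there. We shrink $U$ concentrically whenever convenient.

The components of $\{f_z<0\}$ and of $\{f_z>0\}$ are the {\it lower} and the
{\it upper sectors} at $z$. Each sector is a cone in which the levels of $f_z$
are path connected. A center has a single sector. A saddle of index $1$ or
$m-1$ has two sectors of one kind and one of the other. Every other point has
one sector of each kind.

For $q\in\sing\fa$ let $\Lambda_q$ be the union of $q$ and its separatrices,
if it has any. The sets $\Lambda_q$ are pairwise disjoint and contain no
compact leaf.

\medskip\noindent{\bf Tubes.}
By (A), the union of the compact simply connected leaves is open, and each of
its components $T$ is a fiber bundle over a connected Hausdorff $1$-manifold,
with the leaves as fibers. We call $T$ a {\it tube}. The base is not a circle,
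for then $T$ would be open and compact, hence equal to $M$. So
$T\cong L\times\re$, and the projection $t\colon T\to\re$ can be taken of class
$C^2$ with $Xt>0$.

A tube has an {\it upper end}, with {\it tails} $\{t\ge a\}$, and a {\it lower
end}, with tails $\{t\le a\}$. The {\it limit set} $Z$ of an end is the
intersection of the closures of its tails. It is nonempty, compact, connected
and disjoint from $T$. Every neighborhood of $Z$ contains a tail, and
$\ov H=H\cup Z$ for every tail $H$. Any two tails of the end coincide near $Z$.

\begin{Lemma}
\label{Lemma:ends}
Let $Z$ be the limit set of an upper end and let $H$ be one of its tails.
\begin{itemize}
\item[\rm(i)] Near each $z\in Z$, the set $H$ is a nonempty union of lower
sectors at $z$, and $Z$ is the frontier of this union. We say that the end
{\rm occupies} these sectors.
\item[\rm(ii)] If the end occupies only one sector at each point of $Z$, then
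$Z$ is simply connected.
\item[\rm(iii)] $Z$ contains exactly one singular point $q$, and
$Z\setminus\{q\}$ is a union of separatrices of $q$.
\end{itemize}
The same holds for lower ends, with upper sectors in place of lower ones.
\end{Lemma}

\begin{proof}
(i) Write $H=\{t\ge a\}$ and take the ball $U$ at $z$ disjoint from the leaf
$\{t=a\}$, so that $H\cap U$ is open. We observe:
\begin{itemize}
\item[$(*)$] {\it A path in $U$ which starts in $H$, and along which $f_z$ does
not increase, remains in $H$.}
\end{itemize}
Indeed, on $H\cap U$ the function $t$ is locally an increasing function of
$f_z$. While the path is in $H$ it is therefore confined to a compact subset
$\{a\le t\le b\}$ of $H$, so there is no first time at which it leaves $H$.

If $f_z(w)\ge0$, then $f_z$ does not increase along the radius from $w$ to $z$.
As $z\notin H$, $(*)$ gives $w\notin H$. Thus $H\cap U\subset\{f_z<0\}$, and
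$z\in\ov{H\cap R}$ for at least one lower sector $R$. Given such an $R$ and any
$w\in R$, pick $w'\in H\cap R$ with $f_z(w')>f_z(w)$. Move from $w'$ within its
level to the segment $[z,w]$, and then outwards along this segment to $w$. By
$(*)$ we get $w\in H$, so $R\subset H$. After shrinking $U$, the other sectors
miss $H$. Finally $Z=\ov H\setminus H$, which proves (i).

(ii) By (i), $Z$ is locally a cone, hence locally contractible. By (B) we can
choose the tail $H$ so that $\ov H$ retracts onto $Z$. Pull the universal
covering of $Z$ back to $\ov H$ by the retraction. The resulting covering has a
section over $H$, which is simply connected. For $z\in Z$ and $U$ small, the
covering is trivial over $\ov H\cap U$, and the section lies in a single sheet
over the connected set $H\cap U$. So the section extends continuously to
$\ov H$. The universal covering of $Z$ thus has a section, and $Z$ is simply
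connected.

(iii) By (i), $Z$ is a single plaque near each of its regular points. Hence
$Z\setminus\sing\fa$ is a union of leaves, and any path in it stays in one
leaf. If $Z$ had no singular point, it would be a compact leaf, simply
connected by (ii). It would then lie in a tube, which meets $T$ and therefore
equals $T$. This contradicts $Z\cap T=\emptyset$.

Now $Z$ is connected and locally a cone, so it is path connected. If it had two
singular points, it would contain an arc with regular interior joining two
different ones, and the leaf through this arc would be a separatrix of both.
So $Z$ has exactly one singular point $q$. Joining any other point of $Z$ to
$q$ inside $Z$ shows that it lies on a separatrix of $q$.

For lower ends, replace $X$ by $-X$.
\end{proof}

In the situation of (iii) we speak of an {\it end at} $q$. Let $\Gamma$ be the
oriented graph with vertex set $\sing\fa$ and one edge for each tube, running
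from the singular point of its lower end to that of its upper end. Then
$\deg q$ is the number of ends at $q$. Different ends have disjoint tails, so
they cannot occupy the same sector. Also, the small spheres around a center are
simply connected leaves. Hence $\Gamma$ is finite, and
\begin{equation}
\label{eq:degrees}
\deg q=1 \ \text{ if $q$ is a center},\qquad
\deg q\le3 \ \text{ if $q$ is a saddle}.
\end{equation}

The next lemma says that two ends at a saddle are enough to surround it by
tubes.

\begin{Lemma}
\label{Lemma:block}
Let $q$ be a center, or a saddle with $\deg q\ge2$. Then $\Lambda_q$ is compact
and has arbitrarily small compact neighborhoods $N_q$ with the following
properties.
\begin{itemize}
\item[\rm(i)] The germ of $f_q$ extends to a $C^2$ function $f_q$ on $N_q$
which is constant on leaves, vanishes on $\Lambda_q$, and satisfies $Xf_q>0$
away from $q$.
\item[\rm(ii)] $N_q\setminus\Lambda_q$ is a disjoint union of tails, one for
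each end at $q$.
\end{itemize}
\end{Lemma}

\begin{proof}
For a center take a small ball. Let $q$ be a saddle and write
$\Lambda=\Lambda_q$.

\smallskip
{\it Step 1: $\Lambda$ is compact and simply connected.}
Suppose that some end at $q$ occupies a sector which is the only one of its
kind. The frontier of this sector is the whole cone $f_q^{-1}(0)$, so by
Lemma~\ref{Lemma:ends} the limit set of the end is $\Lambda$ and is simply
connected. Otherwise $q$ has two sectors of the same kind, and two ends occupy
one each. Their limit sets are simply connected, and each contains one of the
local separatrices but not the other. So they meet only at $q$, and $\Lambda$
is their wedge. In both cases Lemma~\ref{Lemma:ends}(i) also shows that
$\Lambda$ coincides with $f_z^{-1}(0)$ near each $z\in\Lambda$.

\smallskip
{\it Step 2: extending $f_q$.}
At each $z\in\Lambda$ consider the germs $h\circ f_z$, where $h$ runs over the
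germs of increasing $C^2$ diffeomorphisms of $(\re,0)$. If $U$ is a small ball
at $z$ and $w\in\Lambda\cap U$ is regular, then $f_z$ and $f_w$ differ near $w$
by one such $h$. So taking the germ of $h\circ f_z$ at $w$ is a bijection from
the germs at $z$ to the germs at $w$, and all these germs form a covering space
of $\Lambda$. By Step 1 it has a section through the germ of $f_q$. As
$\Lambda$ is compact, finitely many representatives of this section patch
together to a function $f$ on a neighborhood of $\Lambda$.

On a small compact neighborhood $K$ of $\Lambda$, the function $f$ is constant
on plaques, vanishes only on $\Lambda$, and satisfies $Xf>0$ away from $q$.
Take $0<\ve<\min_{\partial K}|f|$, and let $N_q$ be the component of
$K\cap\{|f|\le\ve\}$ that contains $\Lambda$. It is a compact manifold with
boundary, and the components of the nonzero levels of $f$ in it are compact
leaves. This proves (i).

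\smallskip
{\it Step 3: the nearby leaves.}
Since $q$ is the only critical point of $f$, the set $N_q\setminus\Lambda$ is a
disjoint union of collars $L\times(0,\ve]$ foliated by the levels of $|f|$, one
for each component $L$ of $\partial N_q$. If $L$ is simply connected, its
collar lies in a tube and accumulates on $\Lambda$, so it is a tail of an end
at $q$. Conversely, each end at $q$ has a tail inside one of the collars. Thus
$\deg q$ is the number of simply connected components of $\partial N_q$.

The connected manifold $N_q$ is a cobordism from $\{f=-\ve\}$ to $\{f=\ve\}$
with a single handle, of index different from $0$ and $m$. So $\partial N_q$
either has two components, or has three components of the form $L_1$, $L_2$ and
$L_1\#L_2$. At least two of them are simply connected, by hypothesis. In
dimension $m-1\ge2$ a connected sum is simply connected if and only if both
summands are. Hence all components of $\partial N_q$ are simply connected,
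which proves (ii).
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{Theorem:integral}]
Since $k>\ell$, some component $\Gamma_0$ of $\Gamma$ has $k_0$ centers and
$\ell_0$ saddles with $k_0>\ell_0$. It has $k_0+\ell_0-1+b$ edges, where
$b\ge0$ is its first Betti number. Let $d=\sum(3-\deg q)$, summed over the
saddles of $\Gamma_0$. By \eqref{eq:degrees} the terms of this sum are
nonnegative, and adding up all the degrees gives
$2(k_0+\ell_0-1+b)=k_0+3\ell_0-d$, that is,
\[
k_0-\ell_0=2-2b-d .
\]
The left side is positive, so $b=0$ and $d\le1$. Thus $\Gamma_0$ is a tree and
each of its saddles has degree at least $2$.

Lemma~\ref{Lemma:block} now applies to every vertex $q$ of $\Gamma_0$. Choose
the $N_q$ pairwise disjoint and so small that $|f_q|<1/2$ on $N_q$. Let $M_0$
be the union of the tubes of $\Gamma_0$ and of the sets $\Lambda_q$,
$q\in\Gamma_0$. It is closed by Lemma~\ref{Lemma:ends}(iii), and it is open
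because it contains each $N_q$. Hence $M_0=M$ and $\Gamma_0=\Gamma$.

As $\Gamma$ is a tree, there are integers $c_q$ with $c_{q'}=c_q+1$ whenever an
edge runs from $q$ to $q'$. Put $F=c_q+f_q$ on $N_q$. On a tube running from
$q$ to $q'$ this defines $F$ exactly on a lower tail and an upper tail. On both
it is a $C^2$ function of $t$ with positive derivative, and it is less than
$c_q+1/2$ on the first and greater than $c_q+1/2$ on the second. Extend it over
the rest of the tube as a $C^2$ function of $t$ with positive derivative. The
resulting function $F\colon M\to\re$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Let $m\ge3$. By Theorem~\ref{Theorem:integral} and (C), $M$ carries a smooth
Morse function with $\ell-k+4\le3$ critical points. It has a maximum and a
minimum, so this number is $2$ or $3$. If it is $2$, then $k=\ell+2$ and $M$ is
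homeomorphic to $S^m$ \cite[Theorem 4.1]{M1}. If it is $3$, then $k=\ell+1$ and
$M$ is an Eells--Kuiper manifold.

Let $m=2$. Near each singular point $q$, choose the sign of $f_q$ so that
$Xf_q>0$ away from $q$, and interpolate linearly between $X$ and the gradient
of $f_q$. We obtain a vector field which vanishes exactly on $\sing\fa$, with
index $1$ at the centers and $-1$ at the saddles. By the Poincar\'e--Hopf
theorem, $\chi(M)=k-\ell>0$. So either $k-\ell=2$ and $M$ is the sphere, or
$k-\ell=1$ and $M$ is the real projective plane, which is an Eells--Kuiper
manifold.
\end{proof}

\end{document}
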